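\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cond}{\operatorname{cond}}

\title{The Sharp Density Threshold for Four Prime Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the density threshold for sums of four squares of primes. If a set $\cP$ has relative lower density greater than $5/6$ in the primes, then each large $N\equiv4\pmod{24}$ equals $p_1^2+p_2^2+p_3^2+p_4^2$ with all $p_j\in\cP$. The conclusion fails for a set of density exactly $5/6$.
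\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Hua showed in 1938 that five squares of primes suffice to represent every large integer congruent to $5$ modulo $24$ \cite{Hua}. The prime analogue of Lagrange's theorem, with four squares and $N\equiv4\pmod{24}$, remained open until this year. A proof appears in the paper of Green and Peluse \cite{GP}, who also report a related simultaneous proof by Ding, Li, Liu, Sun and Zhao.

How many primes may be discarded before such a theorem fails? For a subset $\cP$ of the set $\mathbb P$ of primes, put
\[
 \underline d(\cP)=\liminf_{x\to\infty}\frac{|\cP\cap[1,x]|}{\pi(x)}.
\]
For the ternary Goldbach problem the answer is known: after work of Li and Pan \cite{LiPan}, Shao \cite{Shao} found the exact threshold $5/8$. For squares we use the notation of Lacey, Mousavi, Rahimi and Vempati \cite{LMRV}, extended to four summands.

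\begin{definition}
For $s\ge4$, the threshold $\mathfrak d_s$ is the infimum of those $d\in[0,1]$ such that, whenever $\underline d(\cP)>d$, all but finitely many positive integers $N\equiv s\pmod{24}$ are sums of $s$ squares of elements of $\cP$.
\end{definition}

Upper bounds for various $s\ge5$ were found by Gao \cite{Gao}, Zhao \cite{Zhao1}, Tan (see \cite{LMRV}) and Lim \cite{Lim}. It is proved in \cite{LMRV} that $7/10\le\mathfrak d_5\le(6+5\sqrt2)/16$ and that $1/2\le\mathfrak d_s\le1/\sqrt2$ for $s\ge8$. Zhao \cite{Zhao2} has since shown that $\mathfrak d_5\le299/399$. These papers do not determine any $\mathfrak d_s$, and they do not give $\mathfrak d_4<1$. They use Green's transference method \cite{Green}, which requires a restriction estimate at an exponent below $s$, and for squares such estimates fail at exponents up to $4$. Our main result settles the four-variable problem.

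\begin{theorem}\label{t:main}
One has $\mathfrak d_4=5/6$. More precisely, if $\underline d(\cP)>5/6$, then every sufficiently large $N\equiv4\pmod{24}$ can be written as
\[
 N=p_1^2+p_2^2+p_3^2+p_4^2,\qquad p_1,\dots,p_4\in\cP,
\]
and there is a set of primes of relative density $5/6$ for which no $N\equiv724\pmod{840}$ can be so written.
\end{theorem}

The proof rests on the following substitute for the transference principle. Write $\Z_q=\Z/q\Z$, let $\Z_{q,2}$ be the set of squares of units in $\Z_q$, and put
\[
 W=8\prod_{2<p\le w}p.
\]

\begin{theorem}\label{t:pair}
Let $\varepsilon>0$, and let $w$ be sufficiently large in terms of $\varepsilon$. Fix $b_1,\dots,b_4\in\Z_{W,2}$, positive reals $u_1,\dots,u_4$ with sum $1$, and $0<\tau\le w^{-1}\min_ju_j$. Then the following holds for all sufficiently large $N\equiv b_1+\dots+b_4\pmod W$. Let
\[
 \cP_j\subseteq\mathbb P_j:=\{p\in\mathbb P:\ p^2\equiv b_j\ (\mathrm{mod}\ W),\ |p^2/N-u_j|\le\tau\},
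 \qquad \delta_j=|\cP_j|/|\mathbb P_j|.
\]
If
\begin{equation}\label{e:pair}
 \delta_1+\delta_2\ge1+\varepsilon\qquad\text{and}\qquad\delta_3+\delta_4\ge1+\varepsilon,
\end{equation}
then $N=p_1^2+\dots+p_4^2$ with $p_j\in\cP_j$.
\end{theorem}

\subsection{Overview of the proof}
We start from the construction of Green and Peluse; a related use of many split primes occurs in \cite{Sun}. Let $D$ and $D'$ each be a product of $k\asymp\log\log N$ split primes, and consider the solutions of $D|z|^2+D'|z'|^2=N$ in Gaussian integers. Each $z$ gives $2^k$ points $\gamma z$ on one circle, where $|\gamma|^2=D$. Averages over these points are controlled by the Gowers $U^3$ norm \cite{GP}. This allows us to replace the full set of primes by a sieve model. It requires a saving larger than any power of $\log N$, however, and so does not apply to an arbitrary dense subset.

We therefore impose only one of the sets $\cP_j$ at a time. We show that for most $z$, among the points $\gamma z=p_1+ip_2$ with $p_j\in\mathbb P_j$, a proportion close to $\delta_1$ have $p_1\in\cP_1$, and a proportion close to $\delta_2$ have $p_2\in\cP_2$. By \eqref{e:pair}, some point has both properties.

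Here ``most'' means all but a small constant proportion, so no logarithmic loss is affordable. We sieve $z$ and $z'$ so that the number of partners $z'$ of a given $z$ is at most a constant times its mean. A box-norm estimate then reduces the variance to the distribution of $\cP_1$ modulo determinants formed from pairs $\gamma,\gamma'$. The set $\cP_1$ may be biased modulo any given determinant. For this reason we choose the Gaussian primes at random, and use the large sieve to show that the bias is small on average.

The remaining problem is to find $b_j$ and $u_j$ satisfying \eqref{e:pair}. As in \cite{LiPan,Shao,LMRV}, we fix one Chinese-remainder coordinate at a time, by ordering the values of the local densities. As in \cite{Zhao2}, we keep the vector of means in a convex region. Our region is defined by the two pair sums $\sigma_1,\sigma_2$:
\begin{equation}\label{e:cone}
 2\sigma_1+\sigma_2>4,\qquad \sigma_1+2\sigma_2>4.
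\end{equation}
The prime $5$ reduces density $5/6$ to density $2/3$, and the choice of the real variables then gives \eqref{e:cone}. Every prime $p\ge13$ preserves \eqref{e:cone}. There are losses at $11$ and $7$, after which both pair sums still exceed $1$.

\subsection{Organization of the paper}
Section~\ref{s:prelim} lists the results that we quote. Sections~\ref{s:comb} and~\ref{s:arith} solve the local problem. Section~\ref{s:analysis} states two analytic lemmas and deduces from them Theorem~\ref{t:pair} and the positive part of Theorem~\ref{t:main}. The lemmas are proved in Sections~\ref{s:count} and~\ref{s:conc}. Section~\ref{s:example} gives the example of density $5/6$.

\section{Preliminaries}\label{s:prelim}

We write $\mathcal O_p$ for the $p$-adic integers, $\chi$ for the nonprincipal character modulo $4$, and $r(n)=4\sum_{h\mid n}\chi(h)$ for the number of Gaussian integers of norm $n$. The symbol $\E_S$ denotes an average over $S$. We freely use the prime number theorem for fixed moduli, the Brun--Titchmarsh inequality, and Weil's bounds for Kloosterman sums and character sums; see \cite{IK}.

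\begin{theorem}[Cauchy--Davenport and Vosper {\cite[Chapter 5]{TaoVu}}]
Let $B,B'\subseteq\Z_p$ be nonempty. Then $|B+B'|\ge\min\{p,|B|+|B'|-1\}$. If $|B|,|B'|\ge2$ and $|B+B'|=|B|+|B'|-1\le p-2$, then $B$ and $B'$ are arithmetic progressions with the same difference.
\end{theorem}

\begin{theorem}[Fundamental lemma {\cite[Theorem 18.11]{Kou}}]\label{t:sieve}
Let $S$ be a set of primes not exceeding $Z$. In a finite set with nonnegative weights, let a subset $\mathcal B_p$ be given for each $p\in S$. Suppose that, for squarefree $d$ composed of primes in $S$, the weight of $\bigcap_{p\mid d}\mathcal B_p$ is $V\prod_{p\mid d}g_p+r_d$, where $0\le g_p\le\min\{A/p,1/2\}$. Then, for $\ell\ge1$, the weight outside all the $\mathcal B_p$ is
\[
 \bigl(1+O_A(\ell^{-\ell/2})\bigr)V\prod_{p\in S}(1-g_p)+O\Bigl(\sum_{d\le Z^\ell}|r_d|\Bigr).
\]
\end{theorem}

\begin{theorem}[Bombieri--Davenport {\cite[Th\'eor\`eme 8]{Bom}}]\label{t:large}
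If $a(x)$ is supported on integers in an interval of length $M$ that have no prime factor up to $T$, then
\[
 \sum_{q\le T}\log\frac Tq\sum_{\substack{\psi\bmod q\\ \mathrm{primitive}}}\Bigl|\sum_xa(x)\psi(x)\Bigr|^2\ll(M+T^2)\sum_x|a(x)|^2.
\]
\end{theorem}

The next statement combines Hecke's theorem \cite{Hecke} with the Brun--Titchmarsh inequality for $\Z[i]$ \cite{Hux}.

\begin{theorem}\label{t:hecke}
Let $\varpi$ be uniformly distributed among the $\asymp H/\log H$ Gaussian integers whose norm is a prime in $(H,2H]$. For fixed $d$, the pair $(\varpi/|\varpi|,\ \varpi\bmod d)$ becomes equidistributed in $S^1\times(\Z[i]/d)^\times$ as $H\to\infty$. Uniformly for $d\le H^{1/5}$, each class modulo $d$ has probability $O(1/|(\Z[i]/d)^\times|)$.
\end{theorem}

\begin{theorem}[Leng {\cite[Theorem 2]{Leng}}; see also {\cite[Proposition 4.6]{MTW}}]\label{t:leng}
For large $X$, put $Q=\exp((\log X)^{1/10})$ and
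\[
 \Lambda^\sharp(y)=\bigl(1-y^{\beta-1}\chi_1(y)\bigr)\prod_{p\le Q}\frac{\one_{p\nmid y}}{1-1/p}.
\]
Here $\chi_1$ is the exceptional primitive real character of conductor $q_1\le Q$, with real zero $\beta=1-O(1/\log Q)$. The term containing it is omitted if there is no such character. There is an absolute $c_0\in(0,1/10]$ such that
\[
 \|\Lambda-\Lambda^\sharp\|_{U^3[X]}\ll\exp(-(\log X)^{c_0}),
\]
where the Gowers norm is normalized so that $\|1\|_{U^3[X]}=1$.
\end{theorem}

We keep the exceptional term throughout, so that no result excluding Siegel zeros is needed.

\section{Combinatorics}\label{s:comb}

In this section and the next, $\cQ=\Z_{p,2}$ and $n=|\cQ|=(p-1)/2$. For $e\ne0$ we have the classical bound
\begin{equation}\label{e:paley}
 |\cQ\cap(\cQ+e)|\le n/2,
\end{equation}
with equality only when $p\equiv1\pmod4$ and $e\notin\cQ$.

\begin{lemma}\label{l:AP}
If $p\ge17$, then $\cQ$ contains no arithmetic progression of length $l=\lceil(n+1)/2\rceil$.
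\end{lemma}

\begin{proof}
Otherwise there is an interval $I$ of $l$ consecutive residues on which the Legendre symbol is constant and nonzero. Note that $p\le4l-1$. Let $4\le|t|\le l$. The progression $tI$ has steps too short to jump over $I$, and its span is $|t|(l-1)>p-l-1$. It therefore meets $I$, and so $t\in\cQ$. This is false for $p=17$, $t=5$, and for $p\in\{19,23\}$, $t=-4$. If $p\ge29$, then $l\ge8$, and taking quotients gives $-1,2,3\in\cQ$. Thus $\cQ$ contains the $2l>n$ residues $\pm1,\dots,\pm l$, which is impossible.
\end{proof}

For $1\le j\le(n+1)/2$, a \emph{pair of type $j$} consists of two subsets $B,B'$ of $\cQ$ with $|B|=j$ and $|B'|=n+1-j$. Call type $3$ \emph{exceptional} when $p=13$, and type $1$ exceptional when $p\ge17$.

\begin{lemma}\label{l:cover}
Let $p\ge13$. Given two pairs which are not both of exceptional type, the sum of their four sets is $\Z_p$.
\end{lemma}

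\begin{proof}
Let $(B,B')$ have type $j\ge2$. We first show that
\begin{align}
 |B+B'|&\ge n+1\qquad\text{unless }(p,j)=(13,3),\label{e:half}\\
 \cQ+B+B'&=\Z_p.\label{e:full}
\end{align}
Unless $(p,j)=(13,3)$, the set $B'$ is not a progression. This follows from Lemma~\ref{l:AP} if $p\ge17$, and from \eqref{e:paley} if $p=13$. Vosper's theorem then gives \eqref{e:half}.

For \eqref{e:full} it suffices to prove $|\cQ+B|>n+j$, since then $|\cQ+B|+|B'|>p$. If $j=2$, then \eqref{e:paley} gives $|\cQ+B|\ge3n/2>n+2$. In general, \eqref{e:paley} and Cauchy--Schwarz give
\begin{equation}\label{e:CS}
 |\cQ+B|\ge\frac{(nj)^2}{nj+j(j-1)n/2}=\frac{2nj}{j+1}.
\end{equation}
This exceeds $n+j$ when $n(j-1)>j(j+1)$. That inequality holds for $j\ge4$, because $n\ge2j-1$, and for $j=3$ if $p\ge17$.

Suppose that $(p,j)=(13,3)$ and $|\cQ+B|\le9$. Equality then holds in \eqref{e:CS}, so all nonzero differences of $B$ are nonresidues. Choose $x\notin B\cup(\cQ+B)$. All nonzero differences of $B\cup\{x\}$ are again nonresidues. An affine map turns this set into a four-element set containing $0$ and $1$ whose nonzero differences lie in $\cQ=\{1,3,4,9,10,12\}$. Its other elements must be $4$ and $10$, but $6\notin\cQ$. This proves \eqref{e:full}.

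The sumset of a pair of type $1$ is a translate of $\cQ$. Hence \eqref{e:half} and \eqref{e:full} prove the lemma, except for the types $(1,1)$ and $(2,3)$ when $p=13$. The first case follows from $\cQ+\cQ=\Z_{13}$.

In the second case, suppose that a residue is missed. By \eqref{e:half}, the sumset of the pair of type $3$ has at most six elements, so by Vosper's theorem it is a six-term progression. The sumset of the pair of type $2$ then lies in a seven-term progression. The five-element set of that pair has two distinct translates in this progression, and so lies in a six-term progression. Thus five of some six consecutive residues have the same Legendre symbol. But the symbols modulo $13$ are, cyclically,
\[
 0,+,-,+,+,-,-,-,-,+,+,-,+,
\]
and this does not occur.
\end{proof}

\section{Arithmetic}\label{s:arith}

\subsection{Selection at one prime}
Let $f_1,\dots,f_4\colon\cQ\to[0,1]$, and put
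\[
 \sigma_1=\E_\cQ(f_1+f_2),\qquad\sigma_2=\E_\cQ(f_3+f_4).
\]
The \emph{scores} of a quadruple $(c_1,\dots,c_4)\in\cQ^4$ are $f_1(c_1)+f_2(c_2)$ and $f_3(c_3)+f_4(c_4)$. Write $f^{(a)}$ for the $a$-th largest value of $f$.

\begin{lemma}\label{l:large}
Let $p\ge13$, and suppose that $\sigma_1,\sigma_2$ satisfy \eqref{e:cone}. Then every residue is the sum of a quadruple whose scores satisfy \eqref{e:cone}.
\end{lemma}

\begin{proof}
For $1\le a\le n$, choose $a$ points where $f_1$ is largest and $n+1-a$ points where $f_2$ is largest. These sets form a pair of type $\min\{a,n+1-a\}$, on which the first score is at least $f_1^{(a)}+f_2^{(n+1-a)}$. The $n$ lower bounds have mean $\sigma_1$, and exactly two belong to the exceptional type. Let $\sigma_1+y_1$ be the larger of those two, and let $\sigma_1+x_1$ be the largest of the others. Then $(n-2)x_1+2y_1\ge0$. Since $n\ge6$, we have $y_1\ge2|x_1|$ whenever $x_1<0$. Define $x_2,y_2$ in the same way from $f_3,f_4$.

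By Lemma~\ref{l:cover}, we can represent the given residue with scores at least $(\sigma_1,\sigma_2)$ plus any one of $(x_1,x_2)$, $(x_1,y_2)$, $(y_1,x_2)$. If $x_1\ge0$ or $x_2\ge0$, one of these vectors has nonnegative entries. Otherwise we may assume that $x_1\le x_2<0$. Then $y_1+2x_2\ge0$ and $2y_1+x_2\ge0$, so the choice $(y_1,x_2)$ preserves \eqref{e:cone}.
\end{proof}

\begin{lemma}\label{l:small}
Let $p\in\{7,11\}$. Every residue is the sum of a quadruple with scores at least $(n\sigma_1-2)/(n-1)$ and $\sigma_2$, respectively. The same holds with the two scores interchanged.
\end{lemma}

\begin{proof}
The numbers $f_1^{(a)}+f_2^{(n+2-a)}$, for $2\le a\le n$, have sum at least $n\sigma_1-2$. Choose the largest, and take corresponding sets of sizes $a$ and $n+2-a$. The larger set has at least $(n+3)/2$ elements, so by \eqref{e:paley} it is not a progression. Vosper's theorem shows that the sumset has at least $n+2$ elements.

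Next choose $a'$ with $f_3^{(a')}+f_4^{(n+1-a')}\ge\sigma_2$. The corresponding sumset has at least $n$ elements. Since $(n+2)+n>p$, the two sumsets add up to $\Z_p$.
\end{proof}

\subsection{The main arithmetic lemma}

\begin{lemma}\label{l:local}
Let $w\ge11$ and $d>5/6$. Let $F\colon\Z_{W,2}\times(0,1)\to[0,1]$ be measurable, and suppose that
\[
 \int_0^y\E_bF(b,t)\,dt\ge dy\qquad(0<y\le1).
\]
For every $N\equiv4\pmod{24}$ there are $b_j\in\Z_{W,2}$ and $t_j\in(0,1)$ such that
\[
 \sum_{j=1}^4b_j\equiv N\pmod W,\qquad\sum_{j=1}^4t_j^2=1,
\]
and both $F(b_1,t_1)+F(b_2,t_2)$ and $F(b_3,t_3)+F(b_4,t_4)$ exceed $1$.
\end{lemma}

\begin{proof}
Identify $\Z_{W,2}$ with $\prod_{5\le p\le w}\Z_{p,2}$; the congruence modulo $24$ holds automatically. Let $F^*$ be the minimum of $F$ over the coordinate in $\Z_{5,2}=\{\pm1\}$. Every residue modulo $5$ is a sum of four terms $\pm1$, so it is enough to treat $F^*$ and the primes $7\le p\le w$. Let $f(t)$ be the mean of $F^*(\cdot,t)$. Since $\min\{x,y\}\ge x+y-1$ on $[0,1]^2$,
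\[
 \int_0^yf(t)\,dt\ge d'y,\qquad d'=2d-1>2/3.
\]

Choose $t_4$ with $f(t_4)>\sup f-(3d'-2)$. On the positive octant of the sphere $t_1^2+t_2^2+t_3^2=1-t_4^2$, each coordinate is uniformly distributed in $(0,\sqrt{1-t_4^2})$, by Archimedes' theorem. Hence some point of the octant has $f(t_1)+f(t_2)+f(t_3)\ge3d'$. By the choice of $t_4$, any three of the four numbers $f(t_j)$ have sum greater than $2$. Adding two such inequalities shows that $\sigma_1=f(t_1)+f(t_2)$ and $\sigma_2=f(t_3)+f(t_4)$ satisfy \eqref{e:cone}.

We now fix the coordinates of $b_1,\dots,b_4$ one prime at a time. At the prime $p$, let $f_j$ be the mean of $F^*(\cdot,t_j)$ over the coordinates still to be treated after $p$, with the earlier ones fixed. The scores at one step are then the numbers $\sigma_1,\sigma_2$ of the next. We treat all primes $p\ge13$ first, preserving \eqref{e:cone} by Lemma~\ref{l:large}.

By symmetry we may then assume that $\sigma_1\ge\sigma_2$. Since $\sigma_1\le2$, \eqref{e:cone} gives $\sigma_1>4/3$ and $\sigma_2>1$. Apply Lemma~\ref{l:small} with $p=11$. If $\sigma_2>6/5$, we take the loss in the second score, which remains at least $(5\sigma_2-2)/4>1$. Otherwise \eqref{e:cone} gives $\sigma_1>8/5$, and we take the loss in the first score, which remains greater than $3/2$. In both cases the new scores exceed $4/3$ and $1$, respectively. Finally apply Lemma~\ref{l:small} with $p=7$, taking the loss in the first score. Since $(3\cdot\frac43-2)/2=1$, both final scores exceed $1$.
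\end{proof}

\section{Analysis on circles}\label{s:analysis}

\subsection{Parameters and weights}
We use the notation of Theorem~\ref{t:pair}. We choose a small $\eta>0$, then a large $w$, then the data $b_j,u_j,\tau$. Finally $N$ tends to infinity, and we may assume that it does so in a fixed class modulo $W^2$. Implied constants are absolute unless stated otherwise. Terms $o(1)$ may depend on the fixed parameters, but are uniform in the sets $\cP_j$. Put
\begin{gather*}
 X=\sqrt N,\quad L=\log N,\quad Z=N^\eta,\quad k=\lceil20\log L\rceil,\quad H=\exp(L^{c_0/2}),\\
 \ell=\frac1{20\eta},\qquad\epsilon_1=\eta^{-2}\bigl(\ell^{-\ell/2}+w^{-1}\bigr)^{1/4}.
\end{gather*}
Since $\ell^{-\ell/2}$ decays faster than exponentially in $1/\eta$, the product $2^{1/\eta}\epsilon_1$ can be made arbitrarily small by the choice of $\eta$ and then $w$.

Fix a class $m_0$ modulo $W^2$ with $m_0\equiv b_1+b_2\pmod W$ such that neither $m_0$ nor $N-m_0$ is divisible by $p^2$ for any $p\le w$. This is possible: both are $2$ modulo $8$, and for odd $p$ at most two of the $p$ lifts are excluded. An odd prime $p\le w$ dividing $m_0$ or $N-m_0$ divides a sum of two unit squares, so $p\equiv1\pmod4$. Let $\omega_0$ count the odd $p\le w$ dividing $N-m_0$. Fix a smooth function $\Phi\ge0$, not identically zero, supported where $|u-u_1-u_2|\le\tau/w$.

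Let $\varpi_1,\dots,\varpi_{2k}$ be independent copies of the random Gaussian prime in Theorem~\ref{t:hecke}. Put
\[
 D=\prod_{j\le k}|\varpi_j|^2,\qquad D'=\prod_{j>k}|\varpi_j|^2,\qquad
 \Gamma=\Bigl\{\prod_{j\le k}\gamma_j:\ \gamma_j\in\{\varpi_j,\overline{\varpi}_j\}\Bigr\}.
\]
Thus $\log DD'\ll L^{c_0/2}\log L$. Call the choice \emph{admissible} if $DD'$ is squarefree and coprime to $N$. For any integer $a$ with $0<|a|\le N$,
\begin{equation}\label{e:avoid}
 \Pr(|\varpi_j|^2\text{ divides }a)\ll L^2/H.
\end{equation}
Hence the choice is admissible with probability $1-O(H^{-1/2})$. We write $\mathbf E$ for expectation over the $\varpi_j$, with inadmissible choices contributing zero.

For $z\in\Z[i]$, write from now on
\[
 n=|z|^2,\qquad m=Dn,\qquad n'=(N-m)/D'.
\]
Let $\cZ$ be the set of $z$ such that
\begin{gather}
 m\equiv m_0\pmod{W^2},\qquad m\equiv N\pmod{D'},\label{e:cong}\\
 p\nmid nn'\qquad(w<p\le Z).\label{e:rough}
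\end{gather}
We give $z$ the weight $\Phi(m/N)$, and write $|\cZ|$ for the total weight and $\E_\cZ$ for the weighted average.

Let $\theta(x)=(\phi(W)/W)\one_{\mathbb P}(x)\log x$. For sets of primes $S_1,S_2$, define
\[
 \cA(S_1,S_2)(z)=\E_{\gamma\in\Gamma}\,(\theta\one_{S_1})(\Re\gamma z)\,(\theta\one_{S_2})(\Im\gamma z).
\]

\subsection{Analytic inputs}

\begin{lemma}[Counting]\label{l:count}
Uniformly over admissible choices, $|\cZ|\ge N/(DD'L^4)$ for large $N$, and
\[
 \E_\cZ\,r(n')=\bigl(8+O(\ell^{-\ell/2})+o(1)\bigr)2^{\omega_0}.
\]
\end{lemma}

\begin{lemma}[Concentration]\label{l:conc}
There is $\kappa>0$, depending only on the fixed parameters, such that for all $\cP_1\subseteq\mathbb P_1$ and $\cP_2\subseteq\mathbb P_2$,
\[
 \mathbf E\,\E_\cZ|\cA(\cP_1,\mathbb P_2)-\kappa\delta_1|^2+\mathbf E\,\E_\cZ|\cA(\mathbb P_1,\cP_2)-\kappa\delta_2|^2\ll\epsilon_1\kappa^2+o(1).
\]
\end{lemma}

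\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem~\ref{t:pair}]
Pointwise we have
\[
 \cA(\cP_1,\cP_2)\ge\cA(\cP_1,\mathbb P_2)+\cA(\mathbb P_1,\cP_2)-\cA(\mathbb P_1,\mathbb P_2).
\]
Apply Lemma~\ref{l:conc} and Chebyshev's inequality to the three terms on the right. By \eqref{e:pair}, the expected proportion of $z\in\cZ$ with $\cA(\cP_1,\cP_2)(z)=0$ is $O(\epsilon_1/\varepsilon^2)$ for large $N$. Call these $z$ bad. For every other $z$, we have $D|z|^2=p_1^2+p_2^2$ with $p_j\in\cP_j$.

Define $\cZ'$ and its bad points symmetrically, interchanging $D$ and $D'$ and using $\cP_3$, $\cP_4$, $N-m_0$ and $\Phi(1-\cdot)$. Fix an admissible choice for which both bad proportions are $O(\epsilon_1/\varepsilon^2)$.

Choose a pair $(z,z')\in\cZ\times\cZ'$ with $D|z|^2+D'|z'|^2=N$ at random, with weight $\Phi(m/N)$. The law of $z$ has density $r(n')/\E_\cZ r(n')$ with respect to $\E_\cZ$. The odd part of $n'$ is a product of at most $\omega_0+1/\eta$ primes, so $r(n')\le4\cdot2^{\omega_0+1/\eta}$. By Lemma~\ref{l:count}, the density is at most $2^{1/\eta}$. The same is true for $z'$. Hence the probability that $z$ or $z'$ is bad is $O(2^{1/\eta}\epsilon_1/\varepsilon^2)$. This is less than $1$ when $\eta$ is small and $w$ is large in terms of $\varepsilon$. A pair with neither point bad gives the required representation.
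\end{proof}

\begin{proof}[Proof of the positive assertion of Theorem~\ref{t:main}]
Let $d=\underline d(\cP)>5/6$, fix $0<\varepsilon<d-5/6$, and take $w\ge11$ as in Theorem~\ref{t:pair}. Suppose that infinitely many $N\equiv4\pmod{24}$ have no representation. Pass to a sequence of such $N$ in one class modulo $W$ along which, for each $b\in\Z_{W,2}$, the measures
\[
 I\longmapsto\frac{|\Z_{W,2}|}{\pi(\sqrt N)}\,\bigl|\{p\in\cP:\ p^2\equiv b\ (\mathrm{mod}\ W),\ p/\sqrt N\in I\}\bigr|
\]
converge weakly on $[0,1]$. By the prime number theorem modulo $W$, the limits have densities $F(b,t)\in[0,1]$, and $\int_0^y\E_bF(b,t)\,dt\ge dy$. Set $F(b,t)=0$ whenever $t$ is not a Lebesgue point of $F(b,\cdot)$.

Apply Lemma~\ref{l:local} to $\max\{F-\varepsilon,0\}$. The four selected values are positive, since each is at most $1$ and each pair sum exceeds $1$. Thus the $t_j$ are Lebesgue points, and the pair sums for $F$ exceed $1+2\varepsilon$. Put $u_j=t_j^2$. For small $\tau$, the means of $F(b_j,\cdot)$ over $\{t>0:|t^2-u_j|\le\tau\}$ have pair sums greater than $1+\varepsilon$. These means are the limits of $|\cP\cap\mathbb P_j|/|\mathbb P_j|$. Theorem~\ref{t:pair} now represents all large $N$ in the sequence, a contradiction.
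\end{proof}

\section{Proof of the counting lemma}\label{s:count}

For odd $p$, let $\mu_p$ be the Haar probability measure on $\mathcal O_p[i]$, conditioned on the $p$-part of \eqref{e:cong}. For $p>w$ and $j\ge1$, counting points on conics gives
\begin{equation}\label{e:localcount}
 \alpha_p:=\mu_p(p\nmid nn')\ge1-3/p,\qquad\mu_p(p^j\mid n')\le(j+1)p^{-j}.
\end{equation}
If also $p\nmid DD'N$, then $\mu_p(p^j\mid n')=(1-\chi(p)/p)p^{-j}$.

Let $d\le N^{1/20}=Z^\ell$ be squarefree and coprime to $W$, and let $h$ be odd. Let $\mathcal L(d,h)$ be the set of $z$ satisfying \eqref{e:cong}, $d\mid nn'$ and $h\mid n'$. It has period $W^2D'dh$; write $\varrho(d,h)$ for its density. Put $V=\varrho(1,1)(\pi N/D)\int\Phi$. This is at least a fixed positive multiple of $N/(DD')$. Lattice point counting and Theorem~\ref{t:sieve} give
\begin{equation}\label{e:Zsize}
 |\cZ|=\bigl(1+O(\ell^{-\ell/2})+o(1)\bigr)V\prod_{w<p\le Z}\alpha_p,
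\end{equation}
which proves the first assertion.

For the second, define
\[
 \mathfrak s_p(d)=\Bigl(1-\frac{\chi(p)}p\Bigr)\sum_{j\ge0}\chi(p)^j\mu_p\bigl(p^j\mid n',\ (d,p)\mid nn'\bigr).
\]
We claim that
\begin{equation}\label{e:Sd}
 \sum_{z\in\mathcal L(d,1)}\Phi(m/N)r(n')=2\pi V\prod_{p>2}\mathfrak s_p(d)+O(d^3N^{3/4+o(1)}).
\end{equation}
Estimates of this kind go back to Kloosterman and Estermann. We give the proof in order to record the uniformity.

Take a smooth $\Psi$ on $(0,\infty)$, vanishing beyond $2$, with $\Psi(t)+\Psi(1/t)=1$. Since $n'\equiv2\pmod8$,
\[
 r(n')=8\sum_{h\mid n'}\chi(h)\Psi\bigl(h\sqrt{2/n'}\bigr).
\]
For each $h\le2X$, apply Poisson summation to the sum over $\mathcal L(d,h)$. The weight is a smooth function of $z\sqrt{D/N}$, with derivatives bounded uniformly in $h$. Thus frequencies $v\in\Z^2$ with $|v|>dhN^{-1/2+o(1)}$ are negligible. There remain $d^2N^{o(1)}$ nonzero frequencies, and they occur only for $h\ge T:=N^{1/2-o(1)}/d$.

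Fix such a $v$, and write $h=h_0h_1$, where $h_1$ is the largest divisor of $h$ coprime to $WDD'd|v|^2$. The Fourier coefficient of $\one_{\mathcal L(d,h)}$ factors by the Chinese remainder theorem. For some integer $c$ and some unit multiple $v_1$ of $v$, its factor at $h_1$ is $h_1^{-2}$ times
\[
 \sum_{\substack{z\bmod h_1\\|z|^2\equiv c}}e^{2\pi i\,v_1\cdot z/h_1}
 =\chi(h_1)\sum_{t\in\Z_{h_1}^\times}e^{-2\pi i(ct+(4t)^{-1}|v_1|^2)/h_1}.
\]
The identity follows by detecting the congruence with additive characters and evaluating two Gauss sums. By Weil's bound, the sum is at most $h_1^{1/2}N^{o(1)}$ in absolute value. The other factor is at most $N^{o(1)}/h_0$, by \eqref{e:localcount}. Summing over $h\ge T$ gives
\[
 N^{o(1)}\sum_{h_0}h_0^{-1}\sum_{h_1\ge T/h_0}h_1^{-3/2}
 \le N^{o(1)}T^{-1/2}\sum_{h_0}h_0^{-1/2}\le d^{1/2}N^{-1/4+o(1)},
\]
since $h_0$ is composed of primes dividing $WDD'd|v|^2$. The nonzero frequencies therefore contribute at most $d^{5/2}N^{3/4+o(1)}$.

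The zero frequency contributes
\[
 \frac{8\pi N}D\int\Phi(u)\sum_h\chi(h)\varrho(d,h)\Psi(h/T_u)\,du,\qquad T_u=\sqrt{\frac{N(1-u)}{2D'}}.
\]
The series $\sum_h\chi(h)\varrho(d,h)h^{-t}$ is $L(1+t,\chi)$ times an Euler product whose factor is $1-p^{-2-t}$ for $p\nmid WDD'Nd$. By \eqref{e:localcount}, that product is holomorphic and at most $N^{o(1)}$ for $\Re t\ge-1/2$. The Mellin transform of $\Psi$ decays rapidly on vertical lines, and its only pole is a simple one at $0$, with residue $1$. Shifting the contour to $\Re t=-1/2$ shows that the sum over $h$ is
\[
 \frac\pi4\,\varrho(1,1)\prod_{p>2}\mathfrak s_p(d)+O(N^{-1/4+o(1)}).
\]
This proves \eqref{e:Sd}.

For $p>w$ we have
\[
 \mathfrak s_p(1)=1+O(1/p),\qquad0\le\mathfrak s_p(p)\ll1/p,\qquad
 \mathfrak s_p(1)-\mathfrak s_p(p)=(1-\chi(p)/p)\alpha_p.
\]
Moreover $\mathfrak s_p(1)=1-p^{-2}$ for $p\nmid WDD'N$, so $\prod_{p>Z}\mathfrak s_p(1)=1+o(1)$. The odd primes $p\le w$ contribute $2^{\omega_0}\prod(1-\chi(p)/p)$. The errors in \eqref{e:Sd} sum to $N^{19/20+o(1)}$. Theorem~\ref{t:sieve} now gives
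\[
 \sum_{z\in\cZ}\Phi(m/N)r(n')=\bigl(1+O(\ell^{-\ell/2})+o(1)\bigr)\,2\pi V\,2^{\omega_0}\prod_{p\le Z}\Bigl(1-\frac{\chi(p)}p\Bigr)\prod_{w<p\le Z}\alpha_p.
\]
The first product tends to $4/\pi$. Dividing by \eqref{e:Zsize} completes the proof of Lemma~\ref{l:count}.\qed

\section{Proof of the concentration lemma}\label{s:conc}

\subsection{The local model}
Let $\Omega=\mathbb R\times\prod_{p\le w}\mathcal O_p$. For $x\in\Z[i]$, put $\underline x=(x/X,x,\dots,x)\in\Omega[i]$. Define
\[
 C_j=\{\xi\in\Omega:\ \xi_\infty>0,\ |\xi_\infty^2-u_j|\le\tau,\ \xi^2\equiv b_j\ (\mathrm{mod}\ W)\},\qquad C=C_1+iC_2.
\]
Let $\lambda$ be the probability measure on $\Omega[i]$ proportional to
\[
 \Phi(|\zeta_\infty|^2)\,\one_{\zeta\bar\zeta\equiv m_0\ (\mathrm{mod}\ W^2)}\,d\zeta,
\]
and set $\kappa=\lambda(C)$. The measure $\lambda$ is invariant under the compact group $\cT=\{a/\bar a:a\in\Omega[i]^\times\}$. We write $|U|$ for the Haar probability of $U\subseteq\cT$.

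The map $z\mapsto i\bar z$ preserves $\cZ$ and $\lambda$, and $\Gamma$ is closed under conjugation. The two terms in Lemma~\ref{l:conc} are therefore symmetric, and we treat only the first.

\begin{lemma}[Orbit averages]\label{l:orbit}
One has $\kappa>0$. If $\zeta$ lies in the support of $\lambda$ and $G\colon\Omega\to[0,3]$ is measurable, then
\[
 \int_\cT G(\Re\rho\zeta)\one_C(\rho\zeta)\,d\rho=\kappa\bigl(\E_{C_1}G+O(1/w)\bigr).
\]
\end{lemma}

\begin{proof}
The image of $\one_C(\rho\zeta)\,d\rho$ under $\rho\mapsto\Re\rho\zeta$ is a product measure. Its real factor has density $(2\pi)^{-1}(|\zeta_\infty|^2-t^2)^{-1/2}$ on all but a proportion $O(1/w)$ of the interval defining $C_1$, and vanishes elsewhere. This density equals $(1+O(1/w))/(2\pi\sqrt{u_2})$.

At $p\le w$, the norm $\zeta_p\bar\zeta_p$ has valuation at most $1$. It follows that the circle $x^2+y^2=\zeta_p\bar\zeta_p$ in $\mathcal O_p^2$ is the union of the orbits of $\zeta_p$ and $\bar\zeta_p$. For split $p$ this is clear from $\mathcal O_p[i]\cong\mathcal O_p\times\mathcal O_p$. Otherwise, by Hilbert's Theorem 90, a point of the circle is $\zeta_pa/\bar a$. After scaling by a power of $p$, either $a$ is a unit, or $p=2$ and $a/\bar\zeta_2$ is a unit.

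Conjugation at $p$ preserves both $C$ and the real part. We may thus average over the whole circle, with the invariant measure $|dx/y|_p$. Its total mass depends only on $m_0$. Each $x$ in the $p$-component of $C_1$ gives exactly two values of $y$, and these are units in the $p$-component of $C_2$. So the factor at $p$ is a positive multiple of Haar measure on the $p$-component of $C_1$, and the multiple does not depend on $\zeta$.

This proves the formula with some positive constant in place of $\kappa$. Taking $G=1$ and integrating over $\zeta$ shows that the constant is $(1+O(1/w))\kappa$.
\end{proof}

\subsection{Random rotations}
Fix two different patterns of conjugation, giving random elements $\gamma,\gamma'\in\Gamma$. Put
\[
 \rho=\gamma'/\gamma,\qquad D\rho=E+i\Delta,\qquad R=|\Delta E|DD',\qquad Y=\sum_{p\mid R,\ p>w}\frac1p.
\]
We regard $\rho$ as an element of $\cT$, embedded diagonally. For admissible choices $\rho\notin\{\pm1,\pm i\}$, so $E$ and $\Delta$ are nonzero integers. By \eqref{e:avoid}, $(\Delta E,D')=1$ with probability $1-O(H^{-1/2})$. Every average below is $O(L^{O(1)})$, so we may discard the choices for which this fails.

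\begin{lemma}\label{l:random}
The law of $\rho$ tends to Haar measure on $\cT$. For $p>w$, one has $\Pr(p\mid R)\ll p^{-1}+H^{-1/6}$. If $A>0$ is fixed and $U\subseteq\cT$ is a fixed set with null boundary, then
\[
 \sup_{p>w}\Pr(\rho\in U,\ p\mid R)\ll\frac{|U|}w+o(1),\qquad
 \mathbf E\,\one_U(\rho)(e^{AY}-1)\ll_A\frac{|U|}w+o(1).
\]
\end{lemma}

\begin{proof}
Condition on all the $\varpi_j$ except one at which the patterns differ. Calling this prime or its conjugate $\varpi$, we have $\rho=\rho_0\varpi/\bar\varpi$ and $E+i\Delta=a\varpi^2$, with $\rho_0$ and $a$ fixed. Theorem~\ref{t:hecke} gives the equidistribution of $\rho$. This is uniform in $\rho_0$, because $\cT$ is compact.

For $p>w$ with $p\nmid|a|^2$, the binary quartic form $2E\Delta=\Im(a^2\varpi^4)$ in the coordinates of $\varpi$ is nonzero modulo $p$. Thus $p\mid E\Delta$ confines $\varpi$ to at most four lines modulo $p$, which contain a proportion at most $5/p$ of the units. For squarefree $d\le H^{1/5}$ coprime to $W$, Theorem~\ref{t:hecke} therefore gives
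\begin{equation}\label{e:dprob}
 \Pr(d\mid E\Delta)\ll\prod_{p\mid d}\frac5p,\qquad
 \Pr(\rho\in U,\ d\mid E\Delta)\le|U|\prod_{p\mid d}\frac5p+o(1).
\end{equation}
The first bound is uniform in $d$, and the second holds for each fixed $d$.

If $p>H^{1/5}$, counting all lattice points on the four lines gives probability $O((p^{-1}+H^{-1/2})\log H)$. The event $p\mid DD'$ is covered by \eqref{e:avoid}. This proves the bound for $\Pr(p\mid R)$. The bound for the supremum follows on using it for large $p$, and \eqref{e:dprob} for bounded $p$.

Put $w_1=\frac1{10}\log H$. Since $R$ has $O(k\log H)$ prime factors, those above $k^2\log H$ contribute $O(1/k)$ to $Y$. Those in $(w_1,k^2\log H]$ contribute $o(1)$ by Mertens' theorem, because $\log k=o(\log\log H)$. Hence
\[
 e^{AY}\le(1+o(1))\sum_{d\mid(E\Delta,P)}\ \prod_{p\mid d}\frac{e^A}p,\qquad P=\prod_{w<p\le w_1}p\le H^{1/5}.
\]
Now use \eqref{e:dprob} and dominated convergence in $d$, together with $\prod_{p>w}(1+5e^A/p^2)=1+O_A(1/w)$.
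\end{proof}

From now on we write
\[
 \gamma z=x+iy,\qquad\gamma'z=x'+iy',\qquad\zeta=\underline{\gamma z}.
\]
The map $z\mapsto(x,x')$ has determinant $\pm\Delta$, and
\begin{equation}\label{e:forms}
 y=\frac{Ex-Dx'}\Delta,\qquad y'=\frac{Dx-Ex'}\Delta,\qquad m=\frac{D(Dx^2-2Exx'+Dx'^2)}{\Delta^2}.
\end{equation}

\subsection{Replacing one prime by its model}
Put
\[
 g=\theta\one_{\cP_1},\qquad\nu(y)=\prod_{w<p\le Q}\frac{\one_{p\nmid y}}{1-1/p},\qquad f(x+iy)=g(x)\nu(y)\one_C(\underline{x+iy}).
\]
Let $\cA_0(z)=\E_{\gamma\in\Gamma}f(\gamma z)$. Let $\cA_1$ be the same average with the extra factor $y^{\beta-1}\chi_1(y)$, or zero if there is no exceptional character. The next lemma is the argument of \cite[Section 2]{GP}.

\begin{lemma}\label{l:model}
For admissible choices, $\E_\cZ|\cA(\cP_1,\mathbb P_2)-\cA_0+\cA_1|^2=o(1)$.
\end{lemma}

\begin{proof}
Constants in this proof may depend on the fixed parameters. The function being squared is $\E_\gamma g(x)b(y)$, where
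\[
 b(y)=\Bigl(\theta(y)-\frac{\phi(W)}W\Lambda^\sharp(y)\Bigr)\one_{C_2}(\underline y).
\]
The last factor is the indicator of boundedly many progressions. Expanding it in linear phases and using Theorem~\ref{t:leng} gives $\|b\|_{U^3[X]}\ll L\exp(-(\log X)^{c_0})$. Also $g,b=O(L)$.

By positivity, extend the sum over $\cZ$ to all $z$ with $m\equiv N\pmod{D'}$, drop $\Phi$, and expand the square. The terms $\gamma=\gamma'$ contribute $O(2^{-k}L^4N/(DD'))$. Any other term is a sum of $g(x)b(y)g(x')b(y')$ over the solutions in $[1,X]^4$ of
\[
 D(x'+iy')=(E+i\Delta)(x+iy),
\]
subject to a condition on $(x,y)$ modulo $DD'$. Expand that condition in $(DD')^2$ additive characters, and absorb each into $g(x)b(y)$. The equation may be read modulo a prime between $3DX$ and $6DX$. Modulo this prime, $x,y,x',y'$ are pairwise independent linear forms in two variables. Three applications of Cauchy--Schwarz, as in the generalized von Neumann inequality \cite{GT}, bound the term by $O((DD')^4NL^3\|b\|_{U^3[X]})$. Since $2^k\ge L^{13}$, both contributions are $o(|\cZ|)$, by Lemma~\ref{l:count}.
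\end{proof}

\subsection{The box-norm estimate}
Put $K=\lceil\exp(L^{1/5})\rceil$ and $J=\lceil10k\log H\rceil$. For the study of $\cA_0$, let $q'$ be the largest divisor of $R^2$ coprime to $W$, and let $\Theta=1$. For $\cA_1$, use $\operatorname{lcm}(R^2,q_1)$ in place of $R^2$, and let $\Theta=(yy')^{\beta-1}\chi_1(yy')$. In both cases put $q=W^Jq'$. Then $q\le K$, and no prime factor of $q$ exceeds $Q$.

Let $\cZ_q\supseteq\cZ$ be defined by \eqref{e:cong} and by imposing \eqref{e:rough} only for $p\mid q'$. It carries the same weight $\Phi(m/N)$. Put
\[
 \nu_q(x)=\prod_{p\mid q'}\frac{\one_{p\nmid x}}{1-1/p},\qquad
 \cN=\nu_q(x)\nu_q(y)\nu_q(x')\nu_q(y')\one_C(\zeta)\one_C(\rho\zeta).
\]
A \emph{$q$-block} is the intersection of a class modulo $q$ with one of the intervals $((j-1)X/K,jX/K]$. For $(x,q)=1$, define $G_q(x)$ by requiring that $\nu_q(x)G_q(x)$ be $qK/X$ times the sum of $g$ over the $q$-block of $x$. The Brun--Titchmarsh inequality gives $0\le G_q\le3$.

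\begin{lemma}\label{l:box}
Uniformly over admissible choices,
\[
 \E_\cZ f(\gamma z)f(\gamma'z)\Theta=\E_{\cZ_q}G_q(x)G_q(x')\cN\Theta+O\bigl(\epsilon_1\E_{\cZ_q}\cN\bigr)+o(1).
\]
\end{lemma}

\begin{proof}
Let $(x,x')$ range over a product $B\times B'$ of $q$-blocks. Changing $(x,x')$ by an element of $q\Z^2$ changes $z$ by an element of $(q/\Delta)\Z[i]$. The integer $q/\Delta$ is divisible by $W^2D'^2$ and by every prime factor of $q$. Hence either all points of $B\times B'$ come from $\cZ_q$ or none do, and every congruence factor in $\cN\Theta$ is constant on $B\times B'$.

By \eqref{e:forms}, the real numbers $x,y,x',y'$ vary by $O(DX/K)$ on $B\times B'$. Only $O(N/K)$ relevant points $z$ have a coordinate this close to an endpoint of the intervals defining $C$. We may therefore treat $\Phi\cN\Theta$ as constant on each $B\times B'$. The total cost in the two averages is at most $L^{O(1)}DD'/K=o(1)$.

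Consider a product of blocks which comes from $\cZ_q$ and on which $\cN\ne0$. For $p\le Z$ with $p\nmid q$, let
\[
 F_p(x,x')=\begin{cases}m(N-m)yy',&p\le Q,\\ m(N-m),&p>Q.\end{cases}
\]
Let $\mathcal R(x,x')$ be the indicator that $F_p(x,x')\not\equiv0\pmod p$ for all these $p$. With $a=g/\nu_q$ and $\Pi=\prod_{p\le Q,\,p\nmid q}(1-1/p)^{-2}$, we have
\begin{equation}\label{e:factor}
 \one_\cZ(z)f(\gamma z)f(\gamma'z)=\cN\,\Pi\,a(x)a(x')\mathcal R(x,x').
\end{equation}

Let $\vartheta_p$ be the proportion of pairs of units modulo $p$ with $F_p\ne0$, and put $\vartheta=\prod_p\vartheta_p$. The four lines $x=0$, $x'=0$, $y=0$, $y'=0$ are distinct modulo $p$, and each meets the curve $m(N-m)=0$ in $O(1)$ points. Hence, up to a factor $1+O(p^{-2})$, $\vartheta_p$ equals $\alpha_p(1-1/p)^2$ for $p\le Q$ and $\alpha_p$ for $p>Q$. Lattice point counting gives $|\cZ_q|\sim V\prod_{p\mid q'}\alpha_p$. So \eqref{e:Zsize} yields
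\begin{equation}\label{e:norm}
 \Pi\vartheta=(1+O(\epsilon_1))\,|\cZ|/|\cZ_q|.
\end{equation}
The mean of $a$ on a block is $G_q+o(1)$. By \eqref{e:factor} and \eqref{e:norm}, it now suffices to show that
\begin{equation}\label{e:cut}
 \E_{B\times B'}\,a(x)a(x')\bigl(\mathcal R(x,x')/\vartheta-1\bigr)\ll\epsilon_1.
\end{equation}

Let $\nu^*(x)=\prod_{p\le Z,\,p\nmid q}\one_{p\nmid x}(1-1/p)^{-1}$. Mertens' theorem gives $a\ll\eta^{-1}\nu^*$, and Theorem~\ref{t:sieve} shows that $\nu^*$ has mean $O(1)$ on each block. By two applications of Cauchy--Schwarz, the fourth power of the left side of \eqref{e:cut} is $O(\eta^{-8})$ times
\begin{equation}\label{e:four}
 \E_{x_1,x_2\in B}\,\E_{x_1',x_2'\in B'}\ \nu^*(x_1)\nu^*(x_2)\nu^*(x_1')\nu^*(x_2')\prod_{i,j\in\{1,2\}}\bigl(\mathcal R(x_i,x_j')/\vartheta-1\bigr).
\end{equation}

Expand this into sixteen terms, and consider one containing $e$ factors $\mathcal R/\vartheta$. By \eqref{e:forms}, the polynomial $F_p$ has bounded degree, and its leading coefficient in either variable is a nonzero constant modulo $p$. Thus two different conditions $F_p(x_i,x_j')=0$ hold together with probability $O(p^{-2})$. By inclusion--exclusion, the density of the quadruples that survive at $p$ is
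\[
 (1-1/p)^4\,\vartheta_p^e\,(1+O(p^{-2})).
\]
The blocks have $N^{1/2-o(1)}$ elements. The sieve remainder at $d\le N^{1/20}$ is therefore at most $dN^{-1/2+o(1)}$ times the number of quadruples. By Theorem~\ref{t:sieve}, the term equals $(-1)^e(1+O(\ell^{-\ell/2}+1/w))$. The sixteen main terms cancel, so \eqref{e:four} is $O(\ell^{-\ell/2}+1/w)$. This proves \eqref{e:cut}.
\end{proof}

\subsection{Removing the random modulus}
The functions now being averaged over $\cZ_q$ have period $N^{o(1)}$, and in each class they are smooth on $N^{o(1)}$ convex regions. By lattice point counting, with error $o(1)$, we may make the following replacement. The point $\zeta$ has law $\lambda$. The components of $z$ at the primes $p\mid q'$ are independent of $\zeta$ and of each other, with laws $\mu_p$ conditioned on $p\nmid nn'$.

For $\xi\in\Omega$, let $B(\xi)$ be the $W^J$-block whose interval contains $X\xi_\infty$ and whose class is that of $\xi$. Let $\psi$ run over the primitive characters with conductor at most $K$ and coprime to $W$. Define
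\[
 \widehat g(\xi,\psi)=\frac{W^JK}X\sum_{x\in B(\xi)}g(x)\overline{\psi(x)},\qquad G(\xi)=\widehat g(\xi,1).
\]
These quantities do not depend on the random primes. We have $0\le G\le3$ by Brun--Titchmarsh, and $\E_{C_1}G=\delta_1+o(1)$ by the prime number theorem modulo $W$. Orthogonality gives
\begin{equation}\label{e:expand}
 G_q(x)=\sum_{\cond\psi\,\mid\,q'}\widehat g(\underline x,\psi)\psi(x)\qquad((x,q)=1).
\end{equation}

Apply Theorem~\ref{t:large} to $g\one_{B(\xi)}$, with $M=X/K$ and $T=X^{1/3}$. Twisting $\psi$ by any of the $\phi(W^J)$ primitive characters of conductor dividing $W^J$ does not change the absolute value of its sum. Each twist has weight $\gg L$ in Theorem~\ref{t:large}. Also $\sum_{B(\xi)}g^2\ll(\phi(W)/W)LX/(KW^J)$. It follows that
\begin{equation}\label{e:bessel}
 \sum_\psi|\widehat g(\xi,\psi)|^2\ll1\qquad\text{uniformly in }\xi.
\end{equation}

\begin{lemma}\label{l:main}
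One has $\mathbf E\,\E_\cZ|\cA_0-\kappa\delta_1|^2\ll\epsilon_1\kappa^2+o(1)$.
\end{lemma}

\begin{proof}
We begin with the second moment. The terms $\gamma=\gamma'$ contribute $O(2^{-k}L^4)$. Fix two different patterns and apply Lemma~\ref{l:box}. Below, $A$ denotes an absolute constant.

Let $p\mid q'$. If $p\nmid D'$, then $x$ is a nonzero linear form in $z$ modulo $p$, because $|\gamma|^2$ is squarefree. Its law on $\mathcal O_p$ is thus at most $1+O(1/p)$ times Haar measure. If $p\mid D'$, then $(x,y)$ ranges over the lifts of the conic $x^2+y^2\equiv N\pmod p$, and the bound is $2(1+O(1/p))$. The same holds for $y,x',y'$. In particular, conditionally on $\zeta$, the mean of $|\nu_q(x)\nu_q(y)\nu_q(x')\nu_q(y')-1|$ is at most $e^{AY}-1$.

Split \eqref{e:expand} according to whether $\cond\psi$ is coprime to $D'$, and apply Parseval's identity to each part. Conditionally on $\zeta$, the mean of $\one_{(x,q)=1}|G_q(x)-G(\Re\zeta)|^2$ is then $O(e^{AY}\Xi(\Re\zeta))$, where
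\[
 \Xi(\xi)=\sum_{\psi\ne1}|\widehat g(\xi,\psi)|^2\bigl(\one_{\cond\psi\mid q'}+2^k\one_{(\cond\psi,D')>1}\bigr).
\]
Consequently, after increasing $A$,
\begin{equation}\label{e:corr}
 \E_\cZ f(\gamma z)f(\gamma'z)=I(\rho)+O\Bigl(\int\one_C(\zeta)\one_C(\rho\zeta)\,\mathcal E\,d\lambda(\zeta)\Bigr)+o(1),
\end{equation}
where
\begin{align*}
 I(\rho)&=\int G(\Re\zeta)G(\Re\rho\zeta)\one_C(\zeta)\one_C(\rho\zeta)\,d\lambda(\zeta),\\
 \mathcal E&=e^{AY}-1+e^{AY}\bigl(\epsilon_1+\Xi(\Re\zeta)^{1/2}+\Xi(\Re\rho\zeta)^{1/2}\bigr).
\end{align*}

\emph{The error term.} Fix $\zeta$ in the support of $\lambda$, and let $U=\{\rho:\rho\zeta\in C\}$. This set has null boundary, and $|U|\ll\kappa$ by Lemma~\ref{l:orbit}. For each $\psi\ne1$, fix a prime $p\mid\cond\psi$. Then $p>w$, and $\cond\psi\mid q'$ implies $p\mid R$. Hence Lemma~\ref{l:random}, \eqref{e:avoid} and \eqref{e:bessel} give
\[
 \mathbf E\,\one_U(\rho)\,\Xi(\Re\zeta)\ll\frac\kappa w+\frac{2^kkL^2}H+o(1)=\frac\kappa w+o(1).
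\]
Lemma~\ref{l:random} also gives $\mathbf E\,\one_U(\rho)e^{2AY}\ll\kappa+o(1)$. By Cauchy--Schwarz, the part of $\one_U(\rho)\mathcal E$ not containing $\Xi(\Re\rho\zeta)$ has expectation $O(\epsilon_1\kappa)+o(1)$. This expectation is bounded uniformly in $\zeta$, as one sees by taking $U=\cT$. Integrating over $\zeta\in C$ by dominated convergence gives $O(\epsilon_1\kappa^2)+o(1)$. The part containing $\Xi(\Re\rho\zeta)$ is treated by substituting $\zeta\mapsto\rho^{-1}\zeta$ and interchanging $\gamma$ and $\gamma'$.

\emph{The main term.} Outside a closed null subset of $\cT$, every component of $\Im\rho$ is nonzero. There the change of variables $\zeta\mapsto(\Re\zeta,\Re\rho\zeta)$ gives
\[
 I(\rho)=\iint G(\xi)G(\xi')\mathcal K_\rho(\xi,\xi')\,d\xi\,d\xi'.
\]
The kernel $\mathcal K_\rho$ is independent of $G$ and $N$, and depends continuously on $\rho$ in $L^1$. As $G$ varies with $0\le G\le3$, the functions $I$ are therefore uniformly bounded, and equicontinuous off that null set. The equidistribution of $\rho$ then gives $\mathbf E\,I(\rho)=\int_\cT I+o(1)$, uniformly in $G$. By the invariance of $\lambda$ and Lemma~\ref{l:orbit},
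\[
 \int_\cT I=\int\Bigl(\int_\cT G(\Re\rho\zeta)\one_C(\rho\zeta)\,d\rho\Bigr)^2d\lambda(\zeta)=\kappa^2\bigl(\delta_1^2+O(1/w)\bigr)+o(1).
\]
Thus \eqref{e:corr} gives
\begin{equation}\label{e:second}
 \mathbf E\,\E_\cZ\cA_0^2=\kappa^2\bigl(\delta_1^2+O(\epsilon_1)\bigr)+o(1).
\end{equation}

\emph{The first moment.} Given $\gamma$, choose any other pattern $\gamma'$ and use $x'$ only as a coordinate. Repeat the proof of Lemma~\ref{l:box} with $f(\gamma'z)$ replaced by $1$. The factors $a(x')$, $\nu^*(x')$, $\nu_q(x')\nu_q(y')$ and $\one_C(\rho\zeta)$ are now absent, and $x'$ is not restricted to units. The polynomial $F_p$ loses the factor $y'$, and the exponent in $\Pi$ becomes $-1$. Nothing else changes. In place of \eqref{e:corr} we obtain
\[
 \E_\cZ f(\gamma z)=\int_CG(\Re\zeta)\,d\lambda+O\Bigl(\int_C\bigl(e^{AY}-1+e^{AY}(\epsilon_1+\Xi(\Re\zeta)^{1/2})\bigr)d\lambda\Bigr)+o(1).
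\]
Lemma~\ref{l:orbit} and the preceding estimates with $U=\cT$ give
\[
 \mathbf E\,\E_\cZ\cA_0=\kappa(\delta_1+O(\epsilon_1))+o(1).
\]
Together with \eqref{e:second}, this proves the lemma.
\end{proof}

\subsection{The exceptional character}

\begin{lemma}\label{l:siegel}
One has $\mathbf E\,\E_\cZ\cA_1^2\ll\epsilon_1\kappa^2+o(1)$.
\end{lemma}

\begin{proof}
Since $\beta\to1$, the conductor $q_1$ tends to infinity. It is squarefree apart from a factor dividing $8$, so its largest prime factor $p_1$ also tends to infinity. The diagonal terms are again negligible, and we apply Lemma~\ref{l:box} to the others.

If $p\mid q'$ and $p\nmid R$, then $p\,\|\,q$. The factor of $\cN$ at such a prime has mean $1+O(p^{-2})$, by the count of lines used for \eqref{e:norm}. Hence
\[
 \E_{\cZ_q}\cN\ll e^{AY}\lambda(C\cap\rho^{-1}C)+o(1).
\]
As in the preceding proof, this has expectation $O(\kappa^2)+o(1)$. The error term in Lemma~\ref{l:box} is therefore acceptable.

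For the main term, suppose that $p_1\nmid R$. Fix $\zeta$ and all components of $z$ except the one at $p_1$. Up to an error $O(1/p_1)$, the remaining average is a bilinear average over $x,x'\in\Z_{p_1}$ with bounded coefficients. By \eqref{e:forms}, its kernel is the Legendre symbol
\[
 \left(\frac{(Ex-Dx')(Dx-Ex')}{p_1}\right).
\]
Apply Cauchy--Schwarz to duplicate $x$. Since $D$, $E$ and $D^2-E^2=\Delta^2$ are units modulo $p_1$, the resulting quartic in $x'$ has distinct roots for all but $O(p_1)$ pairs of values of $x$. By Weil's bound, the bilinear average is $O(p_1^{-1/4})$. In all cases, then, the main term is
\[
 O\bigl(e^{AY}(p_1^{-1/4}+\one_{p_1\mid R})\bigr)+o(1).
\]
Its expectation is $o(1)$, by Lemma~\ref{l:random} and Cauchy--Schwarz.
\end{proof}

Lemmas~\ref{l:model}, \ref{l:main} and~\ref{l:siegel} together prove Lemma~\ref{l:conc}.

\section{A density \texorpdfstring{$5/6$}{5/6} counterexample}\label{s:example}

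Let
\[
 \cP=\{p>7:\ p^2\not\equiv11\pmod{35}\}.
\]
The class $11$ is one of the six elements of $\Z_{35,2}$, so $\cP$ has relative density $5/6$. Let $N\equiv724\pmod{840}$. Then
\[
 N\equiv4\pmod{24},\qquad N\equiv4\pmod5,\qquad N\equiv3\pmod7.
\]
Suppose that $N=p_1^2+\dots+p_4^2$ with $p_j\in\cP$. If exactly $e$ of the squares are $-1$ modulo $5$, then $4-2e\equiv4\pmod5$, so $e=0$. Every $p_j^2$ is therefore $1$ modulo $5$. Since $11\equiv1\pmod5$ and $11\equiv4\pmod7$, every $p_j^2$ is $1$ or $2$ modulo $7$. Their sum is then congruent to one of $4,5,6,7,8$, and none of these is $3$ modulo $7$. This contradiction completes the proof of Theorem~\ref{t:main}.

\end{document}
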